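\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cZ}{{\mathscr Z}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
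\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Property (T) and quantum subgroups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable group embeds in a group with property (T). For discrete quantum groups we show that a single amenable subgroup can rule out property (T). If a countable discrete quantum group contains the dual of a compact connected semisimple Lie group $K$, then it has central positive definite functions which converge pointwise to one and vanish at infinity on the dual of $K$. In particular, the dual of a compact connected metrizable group embeds in a discrete quantum group with property (T) if and only if the group is abelian. We also prove a splitting theorem: a rigid C$^*$-tensor category with property (T) which contains the representation category of a $q$-deformed adjoint simple compact Lie group has that category as a direct factor, up to finite index. The proofs combine a maximum principle with a counting argument in the tube algebra.
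\end{abstract}

\maketitle

\section{Introduction}

The general theory of Kazhdan's property (T) looks much the same for quantum groups as for groups. Following the work of Fima on the discrete case \cite{Fim10} and of Daws, Skalski, and Viselter \cite{DawSkaVis17}, Brannan and Kerr showed that the characterizations of property (T) by weak mixing hold for all countable discrete quantum groups \cite{BraKer18}. Das, Daws, and Salmi later removed the restrictions on the scaling group in the locally compact setting \cite{DasDawSal19}. Examples have been harder to come by. They have been obtained from twists \cite{Fim10}, bicrossed products \cite{FimMukPat17}, and triangle presentations \cite{VaeVal19}. In the wider setting of rigid C$^*$-tensor categories \cite{PopVae15,NesYam16} they also arise from totally disconnected groups \cite{AraVae16} and from the $q$-deformations of compact simple Lie groups of rank at least two \cite{Ara18,Ara17}.

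Among groups, by contrast, property (T) can be produced almost at will. Every countable group is a subgroup of a Kazhdan group \cite{Del96,Ols95}, and every separable tracial von Neumann algebra embeds in a II$_1$ factor with property (T) \cite{ChiDriIoa23}. One would like to know whether there is a similarly flexible source of quantum examples, or whether property (T) constrains the internal structure of a quantum group in a way that has no classical counterpart. A discrete quantum group with property (T) is unimodular \cite{Fim10}, and hence so are its subgroups. We know of no other published restriction on them.

We show here that there are strong constraints, and that they already concern the duals of ordinary compact groups. In Theorems~\ref{T-proper} and \ref{T-split} we prove the following for a rigid C$^*$-tensor category $\cC$ with countably many simple objects and a compact connected simple Lie group $G$ with trivial centre:
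\begin{enumerate}
\item if $\Rep G$ is a full subcategory of $\cC$, then there are completely positive multipliers on $\cC$ which converge pointwise to one and vanish at infinity on $\Irr G$, and

\item if $\Rep G_q$ is a full subcategory of $\cC$ for some $0<q\leq 1$ and $\cC$ has property (T), then $\cC$ has a full subcategory of finite index of the form $\Rep G_q\boxtimes\cZ$.
\end{enumerate}
Nothing is assumed about the position of the subcategory.

By (i), the dual of $SU(2)$ is not a subgroup of any discrete quantum group with property (T), although it is unimodular, amenable, and of polynomial growth. It does not even have relative property (T), in the sense of \cite{AraVae16}, in any countable overgroup. This should be compared with the dual of the two-torus inside $\Zb^2\rtimes SL_2(\Zb)$. By (ii), the higher rank categories $\Rep G_q$, which do have property (T), can be enlarged within the Kazhdan class only by direct products and finite index extensions. Thus they admit no analogue of the inclusion $SL_3(\Zb)\subseteq SL_4(\Zb)$. In rank one, (ii) excludes the free quantum groups as subgroups, as well as intermediate subfactors with principal graph $A_\infty$.

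The strategy is modelled on the fact that a group with a subgroup of codimension one does not have property (T) \cite{Sag95,NibRol98}. A coset of an ordinary subgroup has no preferred point. A coset of $\cH=\Rep G_q$ does have preferred points, because $\cH$ has no invertible objects to move them. We prove that these points form a set which is invariant under the centralizer $\cZ$ of $\cH$ on the left and almost invariant modulo $\cZ$ on the right. For $q=1$ the invariance is a rigidity statement in the spirit of Ocneanu's (see \cite{EtiNikOst05}). Since one cannot average over an infinite category, we obtain it from a maximum principle and the integrality of weights. The almost invariance comes from a Bessel-type inequality in the tube algebra, in which the Dehn twist is used to remove the cross terms. The closest precedents that we know of are the theorems of Liu \cite{Liu15} and of Izumi, Morrison, and Penneys \cite{IzuMorPen16} on the scarcity of quotients of free products involving the Fibonacci category. These concern specific categories and use different methods.

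Section~\ref{S-prelim} fixes notation and collects the properties of $\Rep G_q$ that we need. Reduced and central bimodules are introduced in Section~\ref{S-reduced}. The invariance is proved in Section~\ref{S-max} and the almost invariance in Section~\ref{S-tube}. We deduce (i) and (ii) in Section~\ref{S-main}, and Section~\ref{S-quantum} gives the consequences for quantum groups and subfactors.

\section{Preliminaries}\label{S-prelim}

\subsection{Tensor categories and Q-systems}

A general reference is \cite{NesTus13}. By a {\it category} we mean a rigid C$^*$-tensor category with simple unit $\unit$, direct sums, and subobjects. A {\it subcategory} is full and closed under tensor products, conjugates, direct sums, and subobjects. Tensor functors are unitary. We write $XY$ for the tensor product, $\Mor(X,Y)$ for the morphisms from $X$ to $Y$, $X\leq Y$ if $X$ is isomorphic to a summand of $Y$, and $d(X)$ and $\Tr$ for the categorical dimension and trace. The largest summand of $X$ lying in a subcategory $\cD$ is written $[X]_\cD$. We say that $\cD\subseteq\cC$ has {\it finite index} if there is an $X\in\cC$ such that every simple object is a summand of $UX$ for some $U\in\cD$.

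Given a category $\cC$, let $\cB$ be the rigid C$^*$-$2$-category whose objects are the connected Q-systems in $\cC$, with $\cB(a,b)$ the category of $a$-$b$-bimodules (see \cite{CheHerJonPen22}). We write $o$ for the trivial Q-system, so that $\cB(o,o)=\cC$. Every connected Q-system in $\cB(a,a)$ has the form $v\bar v$ for a simple $v\in\cB(a,a')$. If $v\bar v$ lies in a subcategory $\cD$ of $\cB(a,a)$, then
\[
\cD_v=\{U\in\cB(a',a'):vU\bar v\in\cD\}
\]
is the category of $v\bar v$-bimodules in $\cD$. It contains $\bar v\cD v$. By Frobenius reciprocity, $[vU\bar v]_\cD=v[U]_{\cD_v}\bar v$ for all $U\in\cB(a',a')$.

\begin{lemma}\label{L-factor}
Let $\cD$ be a subcategory of $\cB(a,a)$ and let $Y\in\cB(a,c)$ be simple. Then $Y\cong vY'$ for simple $v\in\cB(a,a')$ and $Y'\in\cB(a',c)$ such that $v\bar v\cong[Y\bar Y]_\cD$ and $[Y'\bar Y']_{\cD_v}\cong\unit$.
\end{lemma}

\begin{proof}
The summand $a'=[Y\bar Y]_\cD$ is a sub-Q-system of $Y\bar Y$, and so $Y$ is a left module over it. Let $Y'$ be this module and let $v$ be $a'$ regarded as a right module over itself. Then $Y\cong vY'$ and $v\bar v\cong[Y\bar Y]_\cD\cong v[Y'\bar Y']_{\cD_v}\bar v$. Now compare dimensions.
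\end{proof}

\subsection{Multipliers and property (T)}\label{SS-mult}

Suppose that $\Irr\cC$ is countable. Then $\cC$ can be realized as a category of extremal bimodules over a II$_1$ factor \cite{BroHarPen12}, and there is an associated symmetric enveloping inclusion $T\subseteq S$ of II$_1$ factors (\cite{PopVae15}, Remark~2.7). It satisfies $T'\cap S=\Cb$ and $L^2(S)=\bigoplus_{Y\in\Irr\cC}\cL_Y$, where the $\cL_Y$ are pairwise inequivalent irreducible $T$-bimodules of left and right dimension $d(Y)^2$. Each $\cL_Y$ has a finite right $T$-basis in $\cS_Y=\cL_Y\cap S$ (\cite{PopShlVae18}, Section~2.2). After relabelling by conjugates if necessary, we have $\cS_Y^*=\cS_{\bar Y}$ and
\[
\operatorname{span}\cS_X\cS_Y=\sum_{W\leq YX}\cS_W .
\]
The $\cS_Y$ span a weakly dense $^*$-subalgebra $\cS$.

A function $\varphi$ on $\Irr\cC$ is a {\it cp-multiplier} if multiplication by $\varphi(Y)$ on each $\cS_Y$ extends to a normal completely positive map on $S$. This depends only on $\cC$ \cite{PopVae15,PopShlVae18}. The category has {\it property (T)} if every net of cp-multipliers converging pointwise to $1$ converges uniformly. A subcategory has {\it relative property (T)} if every such net converges uniformly on its simple objects. We will use that a category with property (T) is finitely generated, that property (T) passes to subcategories of finite index \cite{PopVae15}, and that it passes from $\cC$ to each $\cB(a,a)$ \cite{NesYam16}.

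\subsection{Categories of Lie type}

From now on $G$ is a compact connected simple Lie group with trivial centre, $0<q\leq1$, and $\cH=\Rep G_q$. Let $P$ and $Q$ be the weight and root lattices. The corresponding category for the simply connected cover is graded, $\widetilde\cH=\bigoplus_{\mu\in P/Q}\cH_\mu$, with $\cH_0=\cH$. Write $\Aut\cH$ for the group of tensor autoequivalences of $\cH$ up to isomorphism.

\begin{proposition}\label{P-Lie}
The category $\cH$ has the following properties.
\begin{enumerate}
\item It has infinitely many simple objects, only finitely many of which have dimension below any given bound. It has no proper nontrivial subcategories and no nontrivial invertible objects.

\item Its $2$-category of connected Q-systems is equivalent to the $2$-category with objects $P/Q$ and morphism categories $\cH_{\mu-\nu}$. In particular the bimodules over any connected Q-system in $\cH$ form a category equivalent to $\cH$.

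\item The group $\Aut\cH$ is finite.

\item If $q<1$, then an object of $\cH$ which has a unitary half-braiding is a multiple of $\unit$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) holds because $\cH$ has the fusion rules of $G$. The category $\widetilde\cH$ is torsion-free by Theorem~4.3 of \cite{Gof12} and Section~3 of \cite{AraDeC19}. This means that its connected Q-systems are the $V\bar V$ with $V$ simple. The $V\bar V$-$W\bar W$-bimodules in $\widetilde\cH$ are the $VU\bar W$ with $U\in\widetilde\cH$, and (ii) follows.

For (iv), we may assume that the object $B$ in question is self-conjugate in the Drinfeld centre. It generates there a category with a unitary braiding, and such a category is amenable (\cite{LonRob97}, Theorem~5.31). Hence $\limsup_n(\dim\End B^n)^{1/n}\geq d(B)^2$. It follows that $d(B)$ is the vector space dimension of $B$, which for $q<1$ forces $B$ to be trivial.

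We turn to (iii). The fusion ring is finitely generated, so by (i) the group $\Aut\cH$ acts on $\Irr\cH$ through a finite quotient. It remains to show that an autoequivalence fixing all simple objects is trivial. Neshveyev and Tuset proved this for $q=1$ \cite{NesTus11} and treated $\widetilde\cH$ for general $q$ \cite{NesTus12}. We adapt their approach to $\cH$, using the fusion operators of \cite{EtiVar99}.

The autoequivalence is given by natural unitaries $\Omega_{V,W}\in\End(VW)$ with $\Omega_{UV,W}(\Omega_{U,V}\otimes1)=\Omega_{U,VW}(1\otimes\Omega_{V,W})$, and we must show that $\Omega$ is a coboundary. Let $V_\lambda$ be the simple module with highest weight unit vector $v_\lambda$. Then $\Omega$ multiplies $v_\mu\otimes v_\lambda$ by a scalar $c(\mu,\lambda)$, and $c$ is a $2$-cocycle on the semigroup of dominant elements of $Q$. The central extension it defines is a cancellative Ore semigroup, so $c$ extends to $Q$. After changing $\Omega$ by a coboundary we may therefore assume that $c$ is a bicharacter.

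For a vector $x\in V$ of weight $\nu$ and $\lambda$ sufficiently dominant, there is a unique $\Phi_\lambda^x\in\Mor(V_{\lambda+\nu},V_\lambda V)$ such that the coefficient of $v_\lambda$ in $\Phi^x_\lambda v_{\lambda+\nu}$ is $x$. Define a weight-preserving operator $\eps_V$ by $\Omega\Phi^x_\lambda=c(\lambda,\nu)\Phi_\lambda^{\eps_Vx}$. The compression of $1\otimes\Phi^x_\lambda$ to the top summands of $V_\mu V_{\lambda+\nu}$ and $V_\mu V_\lambda$ is $\Phi^x_{\mu+\lambda}$, and so the cocycle identity shows that $\eps_V$ does not depend on $\lambda$. For $y\in W$ of weight $\nu'$ write $(\Phi^x_\lambda\otimes1)\Phi^y_{\lambda+\nu}=\Phi_\lambda^{J_\lambda(x\otimes y)}$. The cocycle identity on $V_\lambda VW$ gives
\begin{equation}\label{E-fusion}
\eps_{VW}\Omega_{V,W}=J_\lambda DJ_\lambda^{-1},\qquad D(x\otimes y)=c(\nu,\nu')\,\eps_Vx\otimes\eps_Wy .
\end{equation}
With the coproduct $e_i\mapsto e_i\otimes1+k_i\otimes e_i$, $f_i\mapsto f_i\otimes k_i^{-1}+1\otimes f_i$, one has
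\[
J_\lambda(x\otimes y)=x\otimes y-\sum_i\frac{q_i^{n_i}}{[n_i]_{q_i}}\,f_ix\otimes e_iy+\cdots,\qquad n_i=\langle\lambda+\nu,\alpha_i^\vee\rangle,
\]
where the omitted terms lower the weight of $x$ by a sum of at least two simple roots. The displayed coefficients vary with $\lambda$, while the left side of (\ref{E-fusion}) does not. Hence $D$ commutes with each $f_i\otimes e_i$. There are thus constants $s_i,t_i$ such that, on vectors of weight $\nu$ in any module,
\[
\eps f_i\eps^{-1}=s_i\,c(\nu,\alpha_i)^{-1}f_i,\qquad \eps e_i\eps^{-1}=t_i\,c(\alpha_i,\nu)\,e_i .
\]
Evaluating $e_if_i$ on $v_\lambda$ gives $s_it_i\,c(\alpha_i,\lambda-\alpha_i)=c(\lambda,\alpha_i)$ for all regular dominant $\lambda\in Q$. Since the $\alpha_i$ generate $Q$, the bicharacter $c$ is symmetric and hence a coboundary. We may thus start over with $c=1$. Then $s_it_i=1$, and so $\eps$ is the product of a character of $Q$ and a natural automorphism $z$ of the identity functor. Now $D$ commutes with $J_\lambda$, and (\ref{E-fusion}) reads $\Omega_{V,W}=z_{VW}^{-1}(z_V\otimes z_W)$.
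\end{proof}

\section{Reduced and central bimodules}\label{S-reduced}

In this section and the next two, $\cC$ is an arbitrary category and $\cB$ is its $2$-category of Q-systems.

\begin{definition}
A {\it site} is an object $a$ of $\cB$ together with a fully faithful tensor functor $\cH\to\cB(a,a)$, called its {\it marking}. We write $\cH_a$ for the image and otherwise suppress the marking. If $a$ is a site, then $W\in\cB(a,c)$ is {\it reduced} if $[W\bar W]_{\cH_a}$ is a multiple of $\unit$.
\end{definition}

One object may underlie several sites. If $a$ is a site and $h\in\cB(a,a')$ is simple with $h\bar h\in\cH_a$, then by Proposition~\ref{P-Lie}(ii) we can make $a'$ a site with $\cH_{a'}=(\cH_a)_h$. We then call $h$ a {\it tail}. The conjugate of a tail is a tail. Lemma~\ref{L-factor} says that every simple $Y\in\cB(a,c)$ has the form $hY'$ with $h$ a tail and $Y'$ simple and reduced.

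\begin{lemma}\label{L-reduced}
Let $Y,Y'\in\cB(a,c)$ be simple and reduced.
\begin{enumerate}
\item The functor $k\mapsto kY$ on $\cH$ is fully faithful. If $h\in\cB(a',a)$ is a tail then $hY$ is simple, and it is reduced only if $h$ is invertible.
\item If $kY\cong k'Y'$ with $k,k'\in\Irr\cH$, then $k=k'$ and $Y\cong Y'$.
\end{enumerate}
In particular, a bimodule is reduced if and only if all of its simple summands are.
\end{lemma}

\begin{proof}
We have $\Mor(kY,k'Y)\cong\Mor(\bar k'k,Y\bar Y)\cong\Mor(k,k')$, and likewise for $h$. Since $h\bar h\leq hY\bar Y\bar h$, we obtain (i). In (ii) we have $Y'\leq\bar k'kY$, and so $Y'\cong k''Y$ for a simple $k''$. By (i) the object $k''$ is invertible and hence trivial, and then $k=k'$. The last statement follows from (ii), as $\Mor(k,W\bar W)\cong\Mor(kW,W)$.
\end{proof}

\begin{definition}
Let $a$ and $b$ be sites. A bimodule $U\in\cB(a,b)$ is {\it central} if it is equipped with unitaries $\sigma_k:kU\to Uk$, natural in $k\in\cH$, such that $\sigma_{kk'}=(\sigma_k\otimes1)(1\otimes\sigma_{k'})$. For $\alpha\in\Aut\cH$ we say that $U$ is {\it $\alpha$-central} if it is central once the marking of $a$ has been composed with $\alpha$.
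\end{definition}

As for the Drinfeld centre, products and conjugates of central bimodules are central, and the standard solutions of the conjugate equations intertwine the maps $\sigma_k$. If $U\in\cB(a,a)$ is central, then $\sigma_k$ maps $k[U]_{\cH_a}=[kU]_{\cH_a}$ onto $[U]_{\cH_a}k$. Thus $[U]_{\cH_a}$ has a unitary half-braiding in $\cH$.

\begin{lemma}\label{L-central}
Let $U,U'\in\cB(a,b)$ be reduced and central. Then $\bar U$ is reduced, and every morphism $U\to U'$ intertwines the maps $\sigma_k$. In particular the summands of $U$ are central.
\end{lemma}

\begin{proof}
The first claim follows from $\Mor(Uk,U)\cong\Mor(kU,U)$. By Lemma~\ref{L-reduced}(ii), $[U'\bar U]_{\cH_a}$ is a multiple of $\unit$. Its half-braiding therefore consists of unitary matrices $\sigma_k$, $k\in\Irr\cH$, with $\sigma_{k''}=\sigma_k\sigma_{k'}$ whenever $k''\leq kk'$. The $k$ with $\sigma_k=1$ span a subcategory which contains every $k\bar k$, and so is all of $\cH$. Hence every morphism $\unit\to U'\bar U$ intertwines the maps $\sigma_k$, and Frobenius reciprocity finishes the proof.
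\end{proof}

\begin{lemma}\label{L-dichotomy}
Let $a$ and $b$ be sites and let $t\in\cB(a,b)$ be simple, with $t$ and $\bar t$ reduced. Then either $t$ is $\alpha$-central for some $\alpha$, or $\Mor(kt,tk')=0$ for all $k,k'\in\Irr\cH$ which are not both trivial.
\end{lemma}

\begin{proof}
The functors $k\mapsto kt$ and $k'\mapsto tk'$ are fully faithful. The objects $k$ such that $kt\cong tk'$ for some $k'$ are therefore closed under summands, and clearly also under sums and products. They are closed under conjugates, since $\Mor(\bar kt,t\bar k')\cong\Mor(tk',kt)$. Thus they form a subcategory, and the same is true on the other side. If the second alternative fails then both subcategories equal $\cH$, so that the two functors have the same essential image. We obtain an equivalence $\alpha$ and natural unitaries $\sigma_k:\alpha(k)t\to tk$. By full faithfulness the composite $\alpha(k)\alpha(k')t\to tkk'\to\alpha(kk')t$ comes from a unique unitary $\alpha(k)\alpha(k')\to\alpha(kk')$. These unitaries make $\alpha$ a tensor functor and $t$ an $\alpha$-central bimodule.
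\end{proof}

\section{A maximum principle and the centralizer}\label{S-max}

\begin{proposition}\label{P-invariance}
If $U_0\in\cB(a,b)$ is reduced and central and $Y\in\cB(b,c)$ is reduced, then $U_0Y$ is reduced.
\end{proposition}

\begin{proof}[Proof for $q=1$]
Write $\fg$ for the Lie algebra of $G$ and $H_k$ for the Hilbert space of $k\in\Rep G$. For a site $a'$, the category $\cB(a',c)$ is a left module category over $\Rep G$. Therefore the finite-dimensional spaces
\[
\cE(W,W')=\bigoplus_{k\in\Irr G}H_k^*\otimes\Mor(W,kW')
\]
are the morphism spaces of a C$^*$-category on which $G$ acts, with fixed points $\Mor(W,W')$ (see \cite{DeCYam13}). Unitary module functors extend to equivariant $^*$-functors of these categories, and natural transformations of module functors remain natural. This applies to right multiplication by any bimodule $X$ and to left multiplication by a central bimodule $U$. Writing $\cE(W)=\cE(W,W)$, we thus have equivariant inclusions of finite-dimensional C$^*$-algebras
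\[
\cE(W)\otimes1\subseteq\cE(WX),\qquad 1\otimes\cE(W)\subseteq\cE(UW).
\]
The normalized partial traces $F_X:\cE(WX)\to\cE(W)$ and $E_U:\cE(UW)\to\cE(W)$ are equivariant conditional expectations. As usual, the conjugate equations give the Pimsner--Popa inequalities $x\leq d(X)^2F_X(x)\otimes1$ and $x\leq d(U)^2\,1\otimes E_U(x)$ for $x\geq0$.

Since $G$ is connected and semisimple, it acts on each matrix block of $\cE(W)$ through a representation of its universal cover. Hence there is an equivariant Lie algebra homomorphism $\phi_W$ from $\fg$ into the skew-adjoint part of $\cE(W)$ such that $\xi\in\fg$ acts as $[\phi_W(\xi),\cdot\,]$. It is the only equivariant linear map implementing the action, because the difference of two such maps is an equivariant map from $\fg$ to the centre, on which $G$ acts trivially. Uniqueness shows that $\phi_W$ is natural with respect to the morphisms of $\cB$ and that
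\begin{equation}\label{E-expect}
E_U(\phi_{UW}(\xi))=\phi_W(\xi).
\end{equation}
Moreover $\phi_W=0$ if and only if $W$ is reduced.

For every site $a'$ and every nonzero central $U\in\cB(a',b)$ put
\[
\omega_U(\xi)=\phi_{UY}(\xi)-\phi_U(\xi)\otimes1 .
\]
Both terms implement the action on $\cE(U)\otimes1$. Thus $\omega_U$ takes values in the relative commutant of this algebra in $\cE(UY)$, and it follows that $\omega_U$ is a Lie algebra homomorphism. Let $z$ be a minimal central projection of $\cE(U)$ and let $p\leq z\otimes1$ be a nonzero projection in the relative commutant. Then $F_Y(p)$ is a multiple of $z$, and by the Pimsner--Popa inequality it is at least $d(Y)^{-2}z$. So the blocks of the relative commutant have size at most $d(Y)^2$. There are only finitely many representations of $\fg$ of bounded dimension. Consequently, for fixed $\xi$, the norm $\|\omega_U(\xi)\|$ takes only finitely many values as $a'$ and $U$ vary.

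Choose $U$ for which this norm takes its largest value $\lambda$. Replacing $\xi$ by $-\xi$ if necessary, we may assume that the spectral projection $p$ of $i\omega_U(\xi)$ at $\lambda$ is nonzero. Set $A=i\omega_{\bar UU}(\xi)$. Then $A\leq\lambda$ by maximality, and $E_{\bar U}(A)=i\omega_U(\xi)$ by (\ref{E-expect}). The positive element $(1\otimes p)(\lambda-A)(1\otimes p)$ thus has zero expectation, whence
\[
(1\otimes p)A=\lambda(1\otimes p).
\]
Let $R:\unit\to\bar UU$ be a standard solution. Since $\phi_Y=0$ and $\phi_\unit=0$, naturality gives $A(R\otimes1_Y)=0$. Therefore
\[
0=(R^*\otimes1)(1\otimes p)A(R\otimes1)=\lambda\,d(U)\,E_U(p).
\]
As $E_U(p)\neq0$, we conclude that $\lambda=0$. In particular $\omega_{U_0}=0$, and so $\phi_{U_0Y}=\phi_{U_0}\otimes1=0$.
\end{proof}

\begin{proof}[Proof for $q<1$]
In this case every central bimodule $U$ is reduced, by Proposition~\ref{P-Lie}(iv) applied to the $\cH$-part of $U\bar U$. We may assume that $Y$ is simple. Put $z=\bar U_0U_0$, and suppose that a simple $k\neq\unit$ of $\cH$ occurs in $U_0Y\bar Y\bar U_0$. Then so does $\bar k$. Since $\bar U_0kU_0\cong kz$, Frobenius reciprocity gives $\bar kY\leq zY$ and $kY\leq zY$. As $z$ commutes with $\cH$ and $k$ generates $\cH$, it follows that for every $k'\in\Irr\cH$ there is an $n$ with $\bar k'Y\leq z^nY$. Then $Y\bar Y$ has a summand in common with $k'z^n$. Because $z^n$ is reduced, $Y\bar Y$ contains $k'r$ for some simple reduced $r$. By Lemma~\ref{L-reduced}(ii) these summands are distinct for distinct $k'$, which is absurd since $\Irr\cH$ is infinite.
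\end{proof}

\begin{definition}
The {\it centralizer} $\cZ_a$ of a site $a$ is the class of reduced central bimodules in $\cB(a,a)$. Simple bimodules $Y,Y'\in\cB(a,c)$ are {\it equivalent} if $Y'\leq zY$ for some $z\in\cZ_a$.
\end{definition}

By Proposition~\ref{P-invariance} and Lemma~\ref{L-central}, $\cZ_a$ is a subcategory, and the maps $\sigma_k$ are natural and multiplicative on it. Together with Lemma~\ref{L-reduced} this shows that multiplication defines a fully faithful tensor functor $\cH\boxtimes\cZ_a\to\cB(a,a)$.

\begin{lemma}\label{L-base}
Let $a$ be a site and let $v\in\cB(a,a')$ be simple.
\begin{enumerate}
\item If $v\bar v\in\cZ_a$, then $a'$ has a marking for which $v$ is reduced and central.
\item If $v$ is a tail, then for every $z\in\cZ_a$ there is a $z'\in\cZ_{a'}$ with $zv\cong vz'$, and conversely.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cD\boxtimes\cD'$ is a subcategory of $\cB(a,a)$ and that $v\bar v\in\cD$. For $U\in\cD'$ let $U'$ be $v\bar v\boxtimes U$, regarded as a $v\bar v$-bimodule. This defines a fully faithful tensor functor $\cD_v\boxtimes\cD'\to\cB(a',a')$ and coherent unitaries $Uv\cong vU'$. Taking $(\cD,\cD')=(\cZ_a,\cH_a)$ gives (i). Taking $(\cD,\cD')=(\cH_a,\cZ_a)$ gives the first half of (ii), and the second half is the first applied to $\bar v$.
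\end{proof}

\section{Counting in the tube algebra}\label{S-tube}

We recall the tube algebra \cite{GhoJon16,PopShlVae18}, in the version for $2$-categories of \cite{NesYam18}. For $U\in\cB(a,a)$ and $V\in\cB(b,b)$ put
\[
\cA(U,V)=\bigoplus_{Y\in\Irr\cB(a,b)}\Mor(UY,YV).
\]
Every $t\in\Mor(UY,YV)$, with $Y$ not necessarily simple, defines an element $[t]_Y$ supported on the summands of $Y$. These elements satisfy
\begin{equation}\label{E-slide}
[(f\otimes1)t]_{Y'}=[t(1\otimes f)]_Y\qquad\text{for }f:Y\to Y',\ t:UY'\to YV .
\end{equation}
The product is $[t]_Y[t']_{Y'}=[(1\otimes t')(t\otimes1)]_{YY'}$, with units $p_U=[1_U]_\unit$. The adjoint of $[t]_Y$ has the form $[t']_{\bar Y}$. Taking $\Tr$ of the component at $\unit$ defines a positive trace $\tau$. For the associated norm $\|\cdot\|_2$ the summands above are orthogonal, and $\|[t]_Y\|_2^2=\Tr(t^*t)/d(Y)$ when $Y$ is simple.

The {\it Dehn twist} is the unitary $\theta_U=[1_{UU}]_U\in\cA(U,U)$. By (\ref{E-slide}) we have $\theta_Ux=x\theta_V$ for all $x\in\cA(U,V)$, and clearly $\theta_\unit=p_\unit$. On the other hand $\tau(\theta_k)=0$ if $k$ is simple and nontrivial. Thus $p_k-\theta_k$ has a definite size, yet it annihilates everything that factors through a unit bimodule.

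\begin{proposition}\label{P-finite}
Let $a$ be a site and let $X\in\cC$. Then the simple reduced $Y\in\cB(a,o)$ for which $YX$ is not reduced lie in at most $4\,|\Aut\cH|\,d(X)^2$ equivalence classes.
\end{proposition}

\begin{proof}
Take $n$ pairwise inequivalent bimodules of this kind. Using Lemma~\ref{L-factor} with $\cD=\cZ_a$, write them as $s_1Y_1,\dots,s_nY_n$ with $s_i\in\cB(a,a_i)$. By Lemma~\ref{L-base}(i) we can regard $a_i$ as a site for which $s_i$ is reduced and central. By Proposition~\ref{P-invariance}, $Y_i\leq\bar s_i(s_iY_i)$ is reduced, while $Y_iX$ is not. We first analyze the summands of $Y_i\bar Y_j$.

\smallskip
{\it Step 1. If $U\leq Y_i\bar Y_j$ is simple, reduced, and central, then $i=j$ and $U\cong\unit$.}
Indeed $s_iU\bar s_j$ lies in $\cZ_a$ and is a summand of $(s_iY_i)(\overline{s_jY_j})$. Hence $i=j$, and then $U\cong\unit$ by Lemma~\ref{L-factor}.

\smallskip
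Call a simple summand of $Y_i\bar Y_j$ {\it special} if it is reduced and $\alpha$-central for some $\alpha\in\Aut\cH$.

\smallskip
{\it Step 2. Special summands are invertible, and for each $i$ there are at most $|\Aut\cH|$ pairs $(j,W)$ with $W\leq Y_i\bar Y_j$ special.}
Suppose that $W\leq Y_i\bar Y_j$ and $W'\leq Y_i\bar Y_{j'}$ are special with the same $\alpha$. Then $\bar WW'$ is reduced and central. By Step~1 the space
\[
\Mor(WY_j,W'Y_{j'})\cong\Mor(Y_j\bar Y_{j'},\bar WW')
\]
is one-dimensional if $(j,W)=(j',W')$ and zero otherwise. Since $Y_i$ is a summand of both $WY_j$ and $W'Y_{j'}$, the two pairs coincide and $WY_j\cong Y_i$. The same applies to $\bar W\leq Y_j\bar Y_i$, and so $d(W)=1$.

\smallskip
{\it Step 3. If $W\leq Y_i\bar Y_j$ is simple and not special, then $\theta_k[t]_W=[t]_W$ for all $k,k'\in\cH$ and $t\in\Mor(kW,Wk')$.}
Write $W=hW_1$ with $h$ a tail and $W_1$ reduced. Then write $W_1=rh'$ with $h'$ a tail and $\bar r$ reduced. As $r\bar r\leq W_1\bar W_1$, the bimodule $r$ is also reduced, so that Lemma~\ref{L-dichotomy} applies to it.

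Suppose that $r$ is $\alpha$-central. Then $\alpha(h'\bar h')\leq rh'\bar h'\bar r=W_1\bar W_1$, and so $h'$ is invertible. Thus $W_1$ is central for a suitable marking of its left site, and $W_1Y_j$ is reduced by Proposition~\ref{P-invariance}. By Frobenius reciprocity $W_1Y_j$ contains the simple bimodule $\bar hY_i$. Hence $h$ is invertible by Lemma~\ref{L-reduced}(i). This makes $W$ special, contrary to assumption.

The second alternative of Lemma~\ref{L-dichotomy} therefore holds, and
\begin{align*}
\Mor(kW,Wk')&\cong\Mor(\bar hkh\,r,\,r\,h'k'\bar h')\\
&\cong\Mor(kh,h)\otimes\Mor(h',h'k').
\end{align*}
So this space is spanned by the morphisms $f\otimes1_r\otimes g$. For these we have $[f\otimes1_r\otimes g]_W=[f]_h[1_r\otimes g]_{rh'}$ with $[f]_h\in\cA(k,\unit)$, and $\theta_k[f]_h=[f]_h\theta_\unit=[f]_h$.

\smallskip
{\it Step 4. The count.}
Since $Y_iX$ is not reduced, there are a nontrivial $k_i\in\Irr\cH$ and an isometry $k_iY_i\to Y_iX\bar X$. Let $y_i\in\cA(k_i,X\bar X)$ be the element it defines, so that $\|y_i\|_2^2=d(k_i)$, and put
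\[
x_i=(p_{k_i}-\theta_{k_i})y_i .
\]
The element $y_iy_j^*$ is supported on the summands of $Y_i\bar Y_j$. Let $c_{ij}$ be the sum of its components at the special ones. By Step~3,
\begin{equation}\label{E-gram}
x_ix_j^*=(p_{k_i}-\theta_{k_i})\,c_{ij}\,(p_{k_j}-\theta_{k_j})^* .
\end{equation}
A special $W$ is invertible. Hence a nonzero component of $y_iy_j^*$ at $W$ is a scalar multiple $\gamma w$ of a unitary $w\in\cA(k_i,k_j)$, and $d(k_i)=d(k_j)$. We have $|\gamma|\,d(k_i)=|\tau(y_i(wy_j)^*)|\leq d(k_i)$ by the Cauchy--Schwarz inequality. With Step~2 this gives
\[
\sum_j\|x_ix_j^*\|_2^2\leq16\sum_j\|c_{ij}\|_2^2\leq16\,|\Aut\cH|\,d(k_i).
\]
The component of $c_{ii}$ at $\unit$ is $p_{k_i}$. Its other components lie at simple bimodules outside $\cH_{a_i}$, and so they do not contribute to the trace of (\ref{E-gram}). Therefore $\tau(x_ix_i^*)=\|p_{k_i}-\theta_{k_i}\|_2^2=2d(k_i)$.

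Put $\Sigma=\sum_ix_i^*x_i\in\cA(X\bar X,X\bar X)$ and $m=\sum_id(k_i)$. Then
\[
4m^2=\tau(\Sigma)^2\leq\tau(p_{X\bar X})\,\tau(\Sigma^2)=d(X)^2\sum_{i,j}\|x_ix_j^*\|_2^2\leq16\,|\Aut\cH|\,d(X)^2m .
\]
Since $n\leq m$, the proposition follows.
\end{proof}

\section{Multipliers and the splitting theorem}\label{S-main}

Throughout this section $\cC$ has countably many simple objects and contains $\cH$ as a subcategory. Thus $o$ is a site, and we write $\cZ=\cZ_o$. By a {\it class} we mean an equivalence class $[Y]$ of simple objects of $\cC$. The {\it $X$-neighbours} of $[Y]$ are the classes of the summands of $YX$. They are finite in number and do not depend on the representative $Y$.

By Proposition~\ref{P-Lie}(ii) there are sites $a_\mu$, $\mu\in P/Q$, such that up to invertible factors on the right the tails starting at $o$ are the simple objects of copies of $\cH_\mu$ in $\cB(o,a_\mu)$. Hence the simple objects of $\cC$ are exactly the products
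\begin{equation}\label{E-normal}
Y=hY',\qquad h\in\Irr\cH_\mu,\quad Y'\in\cB(a_\mu,o)\text{ simple and reduced},
\end{equation}
and for such a product $[Y\bar Y]_\cH\cong h\bar h$. Lemma~\ref{L-base}(ii) and Propositions~\ref{P-invariance} and \ref{P-finite} immediately yield the following.

\begin{lemma}\label{L-normal}
Every object equivalent to $hY'$ has the form $hY''$ with $Y''$ reduced. For each $X\in\cC$ there are finite sets $F_\mu(X)$ of simple reduced bimodules such that, for every product (\ref{E-normal}), either $Y'X$ is reduced or $[hY']=[hY'']$ for some $Y''\in F_\mu(X)$.
\end{lemma}

Let $T\subseteq S$ be as in Section~\ref{SS-mult}, and let $B$ be the intermediate subfactor generated by the $\cS_z$ with $z\in\Irr\cZ$. Let $\langle S,e_B\rangle$ be the basic construction, with canonical trace $\Tr$. For a class $c$, the projection $p_c$ onto $\bigoplus_{Y\in c}\cL_Y$ belongs to $T'\cap\langle S,e_B\rangle$.

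\begin{lemma}\label{L-trace}
We have $1\leq\Tr(p_{[Y]})\leq d(Y)^2$, with equality on the right if $Y\in\cH$. Moreover $\|xp_c\|_2^2=\Tr(p_c)\|x\|_2^2$ for all $x\in S$.
\end{lemma}

\begin{proof}
Let $(\eta_i)$ be a right $T$-basis of $\cL_Y$ and let $\Xi$ be the row $(\eta_ie_B)$. The sum $\sum_i\eta_i\eta_i^*$ commutes with $T$ and so equals $d(Y)^2$. Thus $\Xi\Xi^*$ has norm at most $d(Y)^2$, trace $d(Y)^2$, and support $p_{[Y]}$. This gives the lower bound. The support of $\Xi^*\Xi=(E_B(\eta_i^*\eta_j)e_B)_{i,j}$ lies under the projection $(E_T(\eta_i^*\eta_j)e_B)_{i,j}$, whose trace is $d(Y)^2$. The two matrices coincide if $Y\in\cH$, because $\cH\cap\cZ$ is trivial. Finally, $x\mapsto\Tr(xp_c)$ is a normal $T$-central functional on $S$ and hence a multiple of the trace.
\end{proof}

For a function $u$ on the set of classes, write $\osc_X(u,c)$ for the maximum of $|u(c')-u(c)|$ over the $X$-neighbours $c'$ of $c$.

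\begin{lemma}\label{L-derivation}
Let $u_1,u_2,\dots$ be bounded real functions on the set of classes such that
\[
\sum_n\sum_c\Tr(p_c)\osc_X(u_n,c)^2<\infty\qquad\text{for all }X\in\Irr\cC,
\]
and put $U_n=\sum_cu_n(c)p_c$. Then there is a function $\psi:\Irr\cC\to[0,\infty)$ with $\psi(\unit)=0$ such that
\[
\sum_n\|[U_n,x]\|_2^2=\sum_X\psi(X)\|x_X\|_2^2
\]
for every finite sum $x=\sum_Xx_X$ with $x_X\in\cS_X$. Moreover $e^{-t\psi}$ is a cp-multiplier for all $t>0$.
\end{lemma}

\begin{proof}
For $x\in\cS_X$ the range of $xp_c$ lies under the $p_{c'}$ with $c'$ an $X$-neighbour of $c$, and
\begin{equation}\label{E-energy}
\|[U_n,x]\|_2^2=\sum_c\|(U_n-u_n(c))xp_c\|_2^2 .
\end{equation}
By Lemma~\ref{L-trace}, $\delta(x)=(i[U_n,x])_n$ therefore defines a real derivation from $\cS$ into $\bigoplus_nL^2\langle S,e_B\rangle$ which is $\|\cdot\|_2$-bounded on each $\cS_X$. It vanishes on $T$. Since the $\cL_X$ are inequivalent irreducible $T$-bimodules, the restrictions of $\delta$ to them are multiples $\psi(X)^{1/2}$ of isometries with orthogonal ranges. So $\delta$ is closable, and $\delta^*\bar\delta$ is multiplication by $\psi$. By Sauvageot's theorem \cite{Sau90}, the operators $\exp(-t\delta^*\bar\delta)$ associated with a closable real derivation restrict to normal completely positive maps on $S$.
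\end{proof}

We can now prove the two main theorems.

\begin{theorem}\label{T-proper}
Let $K$ be a compact connected semisimple Lie group and let $\cC$ be a category with countably many simple objects which contains $\Rep K$ as a subcategory. Then there is a function $\psi:\Irr\cC\to[0,\infty)$ with $\psi(\unit)=0$ which tends to infinity on $\Irr K$ and for which $e^{-t\psi}$ is a cp-multiplier for all $t>0$. In particular, if $K$ is nontrivial then $\Rep K$ does not have relative property (T) in $\cC$.
\end{theorem}

\begin{proof}
Let $G$ be one of the adjoint simple quotients of $K$, and put $\cH=\Rep G$ and $N=\dim G$. For $Y\in\Irr\cC$ let $\ell(Y)$ be the largest length of a weight of the representation $[Y\bar Y]_\cH$. If $Y=hY'$ as in (\ref{E-normal}), then $\ell(Y)$ is the largest length $\ell(h)$ of a weight of $h\bar h$. This lies between $|\lambda|$ and $2|\lambda|$, where $\lambda$ is the highest weight of $h$. By Lemma~\ref{L-normal}, $\ell$ is constant on classes. Weyl's dimension formula gives
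\begin{equation}\label{E-Weyl}
\sum_{h\in\Irr\cH_\mu,\ \ell(h)\leq n}d(h)^2\asymp n^N\qquad(n\to\infty).
\end{equation}

Fix $X\in\Irr\cC$. If $Y'X$ is reduced, then $\ell$ equals $\ell(h)$ on all $X$-neighbours of $[hY']$. By Lemma~\ref{L-normal} all remaining classes have the form $[hY'']$ with $Y''\in F_\mu(X)$. For a simple $W\leq hY''X$ we have
\[
[W\bar W]_\cH\leq h\,[Y''X\bar X\bar Y'']_{\cH_{a_\mu}}\bar h ,
\]
and the middle factor ranges over a finite set. So $\ell$ increases by a bounded amount on passing to an $X$-neighbour. Applying this also to $\bar X$, we obtain a constant $C$ with $\osc_X(\ell,c)\leq C$ for all $c$.

Put $u_n=n^{-N/2}\max(0,1-\ell/n)$. By Lemma~\ref{L-trace} and (\ref{E-Weyl}),
\[
\sum_c\Tr(p_c)\osc_X(u_n,c)^2\leq\frac{C^2}{n^{N+2}}\sum_\mu\sum_{Y''\in F_\mu(X)}\ \sum_{\ell(h)\leq n+C}d(h)^2d(Y'')^2=O(n^{-2}).
\]
Thus Lemma~\ref{L-derivation} applies and produces a function $\psi_G$.

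Suppose that $\ell(X)>2n$, and let $k\in\Irr\cH$ satisfy $\ell(k)\leq n$. If $W\leq kX$ is simple, then $X\bar X\leq\bar kW\bar Wk$, and so $\ell(W)\geq\ell(X)-\ell(k)>n$. Hence $u_n$ vanishes on the $X$-neighbours of $[k]$. The classes $[k]$ are distinct by Lemma~\ref{L-reduced}(ii). For $x\in\cS_X$ we deduce from (\ref{E-energy}), Lemma~\ref{L-trace}, and (\ref{E-Weyl}) that
\[
\|[U_n,x]\|_2^2\geq\sum_{\ell(k)\leq n}u_n(k)^2d(k)^2\,\|x\|_2^2\geq\kappa\|x\|_2^2 ,
\]
where $\kappa>0$ depends only on $G$. Summing over $n$ gives $\psi_G(X)\geq\kappa(\ell(X)/2-1)$.

For $X\in\Irr K$ the number $\ell(X)$ is at least the length of the $G$-component of the highest weight of $X$. We can therefore take $\psi$ to be the sum of the $\psi_G$ over the adjoint simple quotients of $K$.
\end{proof}

\begin{theorem}\label{T-split}
Let $G$ be a compact connected simple Lie group with trivial centre and let $0<q\leq1$. Let $\cC$ be a category with property (T) which contains $\cH=\Rep G_q$ as a subcategory, and let $\cZ$ be the centralizer. Then $\cH\boxtimes\cZ$ is a subcategory of finite index in $\cC$. Consequently $\cH$ has property (T), so that $q<1$ and $G$ has rank at least two.
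\end{theorem}

\begin{proof}
As $\cC$ is finitely generated, $\Irr\cC$ is countable. Choose one simple $h_\mu\in\cH_\mu$ for each $\mu\in P/Q$. Let $E$ be the set of all classes $[h_\mu Y']$ with $Y'$ simple and reduced.

If $Y'X$ is reduced, then all $X$-neighbours of $[h_\mu Y']$ are in $E$. By Lemma~\ref{L-normal}, only finitely many classes in $E$ have an $X$-neighbour outside $E$. A class outside $E$ with an $X$-neighbour in $E$ is an $\bar X$-neighbour of that class, and so there are only finitely many of these as well. Hence Lemma~\ref{L-derivation} applies to the indicator function of $E$. Let $U=\sum_{c\in E}p_c$ and $\psi$ be the resulting projection and function.

If $k\in\Irr\cH$ has the form $h_\mu Y'$ with $Y'$ reduced, then $Y'\bar Y'\leq\bar h_\mu k\bar kh_\mu\in\cH_{a_\mu}$. Thus $Y'$ is invertible and $d(k)=d(h_\mu)$. So all but finitely many of the classes $[k]$ lie outside $E$, and $\Tr(1-U)=\infty$.

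By property (T), $e^{-t\psi}\to1$ uniformly as $t\to0$, which means that $\psi$ is bounded. Hence $\|[U,x]\|_2\leq C\|x\|_2$ for some constant $C$ and all $x\in\cS$. By lower semicontinuity this holds for all $x\in S$. The affine isometric action $v\cdot\xi=v\xi v^*+(vUv^*-U)$ of the unitary group of $S$ on $L^2\langle S,e_B\rangle$ thus has bounded orbits. It therefore fixes a point $\xi$ in the closed convex hull of the orbit of $0$. Then $U+\xi$ lies in $S'\cap\langle S,e_B\rangle$, which is $\Cb$ because $B'\cap S=\Cb$. Since $\Tr(1-U)=\infty$ and $\xi$ is square integrable, this scalar is zero. So $\Tr(U)<\infty$, and $E$ is finite by Lemma~\ref{L-trace}.

Every simple object $hY'$ is a summand of $(h\bar h_\mu)(h_\mu Y')$, where $h\bar h_\mu\in\cH$ and $[h_\mu Y']\in E$. It follows that $\cH\boxtimes\cZ$ has finite index, and hence has property (T). Every cp-multiplier $\varphi$ on $\cH$ gives a cp-multiplier $\varphi\otimes1$ on $\cH\boxtimes\cZ$, and so $\cH$ has property (T). This excludes $q=1$ by Theorem~\ref{T-proper}. It also excludes rank one, since the even Temperley--Lieb--Jones categories of index at least $4$ are infinite and have the Haagerup property (\cite{PopVae15}, Theorem~A).
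\end{proof}

The last assertion is sharp, since $\Rep G_q$ has property (T) in the remaining cases \cite{Ara17}.

\section{Property (T) for quantum groups and subfactors}\label{S-quantum}

Let $\Gamma$ be a discrete quantum group, with compact dual $\widehat\Gamma$. Its quantum subgroups correspond to the subcategories of $\Rep\widehat\Gamma$, and it is countable if $\Irr\widehat\Gamma$ is. By Section~6 of \cite{PopVae15}, the cp-multipliers on $\Rep\widehat\Gamma$ are the central positive definite functions on $\Gamma$, and property (T) for $\Rep\widehat\Gamma$ is the central property (T) of \cite{Ara18}. The latter follows from property (T) for $\Gamma$. Theorem~\ref{T-proper} thus takes the following form.

\begin{theorem}\label{T-quantum proper}
Let $\Gamma$ be a countable discrete quantum group containing the dual of a compact connected semisimple Lie group $K$. Then there is a sequence of central positive definite functions on $\Gamma$ which converges pointwise to $1$ and whose terms vanish at infinity on $\widehat K$.
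\end{theorem}

\begin{theorem}\label{T-subgroups}
Let $\Gamma$ be a discrete quantum group with property (T), or only with central property (T), and let $\Lambda$ be a quantum subgroup of $\Gamma$.
\begin{enumerate}
\item If $\Lambda$ is the dual of a compact group $K$, then the identity component of $K$ is abelian.

\item $\Lambda$ is not the dual of a free orthogonal or free unitary quantum group of size at least two, nor of a quantum permutation group $S_N^+$ with $N\geq4$.

\item If $\widehat\Lambda$ is monoidally equivalent to $G_q$, with $G$ adjoint and simple, then $\Gamma$ has a quantum subgroup of finite index which is monoidally equivalent to $\Lambda\times\Lambda'$ for some quantum subgroup $\Lambda'$ of $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cC=\Rep\widehat\Gamma$. If the identity component of $K$ is not abelian, then $K$ has a Lie quotient $L$ whose identity component $L_0$ is not abelian. Let $a$ be the Q-system $C(L/L_0)$ in $\Rep L\subseteq\cC$. Then $\cB(a,a)$ has property (T) and contains $\Rep L_0$. It thus contains $\Rep G$ for an adjoint simple quotient $G$ of $L_0$, contradicting Theorem~\ref{T-proper}. This proves (i).

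In each case of (ii), $\Rep\widehat\Lambda$ contains an even Temperley--Lieb--Jones category of index at least $4$, that is, some $\Rep SO_q(3)$. It is generated by $u\bar u$, where $u$ is the fundamental representation \cite{Ban97,Ban99}. So (ii) and (iii) follow from Theorem~\ref{T-split}.
\end{proof}

The dual of a compact metrizable abelian group is a countable group, and so embeds in a Kazhdan group \cite{Del96,Ols95}. We thus obtain:

\begin{corollary}
The dual of a compact connected metrizable group $K$ is a quantum subgroup of a discrete quantum group with property (T) if and only if $K$ is abelian.
\end{corollary}

Brannan and Kerr proved that the weakly mixing representations of a countable discrete quantum group without property (T) are generic \cite{BraKer18}. This conclusion can now be drawn from the presence of one subgroup.

\begin{corollary}
Let $\Gamma$ be a countable discrete quantum group containing the dual of a compact group with nonabelian identity component. Then the weakly mixing unitary representations of $\Gamma$ on a separable infinite-dimensional Hilbert space form a dense $G_\delta$.
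\end{corollary}

We end with the corresponding statement for subfactors.

\begin{corollary}
Let $N\subseteq M$ be a finite index inclusion of II$_1$ factors whose standard invariant has property (T). Then no irreducible inclusion $N_1\subseteq M_1$ of intermediate subfactors has principal graph $A_\infty$.
\end{corollary}

\begin{proof}
Let $\cC$ be the category of $N$-bimodules generated by $N\subseteq M$. The $N_1$-bimodules whose restrictions to $N$ lie in $\cC$ form a category Morita equivalent to $\cC$, which therefore has property (T). It contains the category generated by $N_1\subseteq M_1$. If the principal graph were $A_\infty$, the latter would be $\Rep SO_q(3)$ for some $0<q\leq1$, contradicting Theorem~\ref{T-split}.
\end{proof}

\end{document}
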